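# A short proof of the refined Airy–Strichartz estimates in mixed norms, without loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masaki and Segata bounded solutions of the Airy equation in $L^p_xL^q_t$ and $L^p_tL^q_x$ by a Morrey-type norm of the Fourier transform of the data, with a loss $\sigma>0$. We give a short proof of both estimates and remove the loss. We regard the Whitney sum for the square of the solution as a quadratic expression in independent functions, one for each dyadic interval. This expression is easy to bound at four sets of exponents, and the three lines theorem does the rest.

## 1. Introduction

For data $f$ whose Fourier transform is a function, put
$$
\|f\|_{\hat M^\beta_{\gamma,\delta}}=\Big(\sum_I\big(|I|^{\frac1\gamma-\frac1\beta}\|\hat f\|_{L^{\gamma'}(I)}\big)^\delta\Big)^{1/\delta}\in[0,\infty],
$$
where $I$ runs over all dyadic intervals $[k2^j,(k+1)2^j)$ with $j,k\in\mathbb Z$. Given $p,q\in[2,\infty]$, set
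$$
\frac1\alpha=\frac2p+\frac1q,\qquad m=\min\Big(\frac1p,\frac1q\Big),\qquad \frac1\delta=\frac12-m .
$$

### Known results

The following is the main result of Masaki and Segata [MS, Theorems 1.3 and 1.5], who apply it to the mass-subcritical generalized KdV equation.

**Theorem A.** *Let $0<\sigma<\frac14$ and $\frac1p+\frac1q\le\frac12-\sigma$.*

*(i) If $\frac1p\le\frac14-\sigma$, $\ \frac1\beta=\frac1\alpha+\sigma$ and $\frac1\gamma=\frac1\beta-\min(\frac1p,\frac1q-\sigma)$, then*
$$
\big\||\partial_x|^{\frac2q-\frac1p}e^{-t\partial_x^3}f\big\|_{L^p_xL^q_t}\le C_{p,q,\sigma}\,\big\||\partial_x|^\sigma f\big\|_{\hat M^\beta_{\gamma,\delta}} .
$$

*(ii) If $\frac1p\le\frac14$ and $\frac1\gamma=\frac1\alpha-\min(\frac1p-\sigma,\frac1q)$, then*
$$
\big\||\partial_x|^{\frac1p}e^{-t\partial_x^3}f\big\|_{L^p_tL^q_x}\le C_{p,q}\,\|f\|_{\hat M^\alpha_{\gamma,\delta}} .
$$

Refinements of this kind originate in work of Bourgain and of Moyua, Vargas and Vega; see [MS] for the history. For the Airy equation, refinements with $p=q=6$ are due to Kenig, Ponce and Vega [KPV2] and Shao [Sh]. The diagonal case $p=q$ holds with $\sigma=0$ [MS2]. Frank and Sabin [FS] proved a different mixed-norm refinement for $L^2$ data.

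The only proof of Theorem A that I know of is the original one. After a Whitney decomposition of the square of the solution into products, it has four steps.

1. It locates the space-time Fourier supports of the products and shows that suitable enlargements have bounded overlap.
2. It proves mixed-norm bounds for Fourier multipliers adapted to these curved regions.
3. It interpolates bounds for the sum of these multipliers.
4. It estimates each product by a further interpolation between results of [MS1] and [MS2], separately for $p<q$ and $p>q$.

The multipliers in the second step are smooth in only one variable, which causes the loss $\sigma$. The case $\sigma=0$, $p\ne q$ is left open in [MS, Remark 2.2].

### What is new

**Theorem 1.** *Let $p,q<\infty$ satisfy $\frac1p\le\frac14$ and $\frac1p+\frac1q\le\frac12$, and put $\frac1{\gamma_0}=\frac1\alpha-m$. Then*
$$
\big\||\partial_x|^{\frac2q-\frac1p}e^{-t\partial_x^3}f\big\|_{L^p_xL^q_t}
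+\big\||\partial_x|^{\frac1p}e^{-t\partial_x^3}f\big\|_{L^p_tL^q_x}
\le C\,\|f\|_{\hat M^\alpha_{\gamma_0,\delta}},
$$
*where $C$ is an absolute constant. The data may be complex valued.*

This is Theorem A with $\sigma=0$. Section 5 shows that it implies Theorem A in full.

The simplification lies in what is interpolated. In [MS], following [TVV], the products are replaced by arbitrary functions of $(t,x)$, so multipliers are needed to restore their Fourier supports. We vary the *data* on each dyadic interval instead. Support in an interval is preserved automatically, and the only orthogonality needed is that the Whitney squares are disjoint. Steps 1, 2 and 4 disappear, and a single interpolation treats both norms and all $p,q$.

The individual tools are classical. Squaring and changing variables goes back to Fefferman and Stein [F]. The Whitney decomposition is used as in Tao, Vargas and Vega [TVV]. The interpolation is the usual Riesz–Thorin–Stein argument, in mixed norms as in [BP], and we write it out.

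The only dispersive estimates we use are the Kenig–Ruiz maximal estimate and the $L^4_tL^\infty_x$ Strichartz estimate for $L^2$ data (see [KPV1]):
$$
\big\||\partial_x|^{-\frac14}e^{-t\partial_x^3}f\big\|_{L^4_xL^\infty_t}
+\big\||\partial_x|^{\frac14}e^{-t\partial_x^3}f\big\|_{L^4_tL^\infty_x}\le C\|f\|_{L^2}. \tag{1}
$$
These also underlie the original proof. Their short standard proof is recalled in the appendix. No result of [MS], [MS1] or [MS2] is used.

## 2. Setup

We treat the two norms together. Fix one of the conventions
$$
\text{(S)}\quad X(a,b)=L^{1/a}_xL^{1/b}_t,\quad s=2b-a;
\qquad\qquad
\text{(T)}\quad X(a,b)=L^{1/a}_tL^{1/b}_x,\quad s=a .
$$
Call $g$ *nice* if it is bounded and measurable, with compact support in $(0,\infty)$. For nice $g$ and any $s\in\mathbb C$ put
$$
E_sg(t,x)=\int_0^\infty e^{i(x\xi+t\xi^3)}\,\xi^s g(\xi)\,d\xi .
$$

### Four sets of exponents

In this section and the next, $m$ is a free parameter. To a triple $P=(a,b,m)$ we attach $s$ as above, and $r,\delta$ given by
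$$
\frac1r=1-2a-b+m,\qquad \frac1\delta=\frac12-m .
$$
Let $\Delta\subset\mathbb R^3$ be the closed tetrahedron with the following vertices.

| vertex | $r$ | $\delta$ | $s$ in (S) | $s$ in (T) |
|---|---|---|---|---|
| $P_1=(0,0,0)$ | $1$ | $2$ | $0$ | $0$ |
| $P_2=(0,\frac12,0)$ | $2$ | $2$ | $1$ | $0$ |
| $P_3=(\frac14,0,0)$ | $2$ | $2$ | $-\frac14$ | $\frac14$ |
| $P_4=(\frac14,\frac14,\frac14)$ | $2$ | $4$ | $\frac14$ | $\frac14$ |

At $P_1,P_2,P_3$ we have the linear estimate
$$
\|E_sg\|_{X(a,b)}\le C\|g\|_{r}. \tag{2}
$$
At $P_1$ this is trivial. At $P_2$ it is Plancherel's theorem in the inner variable, after the substitution $\lambda=\xi^3$ in case (S). At $P_3$ it is (1).

### Whitney pairs

Let $\mathcal D$ be the set of dyadic intervals contained in $[0,\infty)$. Say that two intervals *touch* if their closures meet. For $I,J\in\mathcal D$ write $I\sim J$ if they have the same length and do not touch, but their dyadic parents do touch. In that case $\operatorname{dist}(I,J)\ge|I|$.

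If $\xi\ne\eta$, the dyadic intervals of length $2^j$ containing them touch for large $j$ and do not touch for very negative $j$. Touching passes to parents. Hence the squares $I\times J$ with $I\sim J$ partition $[0,\infty)^2$ minus the diagonal.

Each $I$ has at most three partners $J$. So, summing over ordered pairs,
$$
\sum_{I\sim J}c_Ic_J\le 3\sum_I c_I^2\qquad(c_I\ge0). \tag{3}
$$

## 3. The key inequality

**Proposition 2.** *There is an absolute constant $C_0$ with the following property. Let $P=(a,b,m)\in\Delta$ with $a,b>0$. Let $(g_I)_{I\in\mathcal D}$ be nice functions, all but finitely many zero, such that $g_I$ vanishes outside $I$. Then*
$$
\Big\|\sum_{I\sim J}E_sg_I\,E_sg_J\Big\|_{X(2a,2b)}
\le C_0\Big(\sum_I\big(|I|^{-m}\|g_I\|_r\big)^\delta\Big)^{2/\delta}. \tag{4}
$$

The $g_I$ need not be restrictions of a single function. This freedom is what permits interpolation.

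*Proof.* Denote the sum on the left by $U$. We first prove (4) at the four vertices.

**The vertices $P_1,P_2,P_3$.** Here $m=0$ and $\delta=2$. The triangle inequality, Hölder's inequality, (2) and (3) give
$$
\|U\|_{X(2a,2b)}\le\sum_{I\sim J}\|E_sg_I\|_{X(a,b)}\|E_sg_J\|_{X(a,b)}\le 3C^2\sum_I\|g_I\|_r^2 .
$$

**The vertex $P_4$.** Here $X(2a,2b)=L^2(\mathbb R^2)$ and $s=\frac14$. The function $K(\xi,\eta)=\sum_{I\sim J}g_I(\xi)g_J(\eta)$ is symmetric, so
$$
U(t,x)=2\iint_{\xi>\eta>0}e^{ix(\xi+\eta)+it(\xi^3+\eta^3)}(\xi\eta)^{1/4}K(\xi,\eta)\,d\xi\,d\eta .
$$
The map $(\xi,\eta)\mapsto(\xi+\eta,\xi^3+\eta^3)$ is injective on $\{\xi>\eta>0\}$, because its value determines $\xi+\eta$ and $\xi\eta$. Its Jacobian has modulus
$$
3(\xi^2-\eta^2)\ge6\sqrt{\xi\eta}\,(\xi-\eta).
$$
Change variables, apply Plancherel's theorem, and change back:
$$
\|U\|_2^2=16\pi^2\iint_{\xi>\eta>0}\frac{\sqrt{\xi\eta}\,|K|^2}{3(\xi^2-\eta^2)}\,d\xi\,d\eta
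\le\frac{4\pi^2}{3}\iint_{(0,\infty)^2}\frac{|K|^2}{|\xi-\eta|}\,d\xi\,d\eta .
$$
The squares $I\times J$ are disjoint, and $|\xi-\eta|\ge|I|$ on $I\times J$. By (3),
$$
\|U\|_2^2\le\frac{4\pi^2}{3}\sum_{I\sim J}\frac{\|g_I\|_2^2\|g_J\|_2^2}{|I|}
\le4\pi^2\sum_I\big(|I|^{-1/4}\|g_I\|_2\big)^4 .
$$
This is (4) at $P_4$. Let $C_0$ be a constant that works at all four vertices.

**Interpolation.** Fix $P$ as in the statement, so that $0<2a,2b<1$. Discard the $I$ with $g_I=0$ almost everywhere, and put
$$
w_I=\big(|I|^{-m}\|g_I\|_r\big)^\delta,\qquad h_I=|g_I|^r/\|g_I\|_r^r .
$$
Then $\int h_I=1$, and by homogeneity we may assume $\sum_I w_I=1$.

By duality it suffices to show $|\iint UV|\le C_0$ whenever $V$ is a finite linear combination of indicators of bounded rectangles and $\|V\|_{X(1-2a,1-2b)}=1$. Write $y$ for the outer variable of the mixed norm and $z$ for the inner one. Put
$$
v(y)=\|V(y,\cdot)\|_{\frac1{1-2b}},\qquad A=v^{\frac1{1-2a}},\qquad B=(|V|/v)^{\frac1{1-2b}},
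$$
with $B=0$ where $v=0$. Then $\int A\,dy=1$, and $\int B(y,z)\,dz\le1$ for every $y$.

For $\zeta\in\mathbb C^3$ define
$$
g_I^\zeta=\frac{g_I}{|g_I|}\,|I|^{\zeta_3}\,w_I^{\frac12-\zeta_3}\,h_I^{\,1-2\zeta_1-\zeta_2+\zeta_3},
\qquad
V^\zeta=\frac V{|V|}\,A^{1-2\zeta_1}B^{1-2\zeta_2},
$$
with the value $0$ where $g_I$, respectively $V$, vanishes. Let $s(\zeta)=2\zeta_2-\zeta_1$ in case (S) and $s(\zeta)=\zeta_1$ in case (T). Set
$$
F(\zeta)=\iint V^\zeta\sum_{I\sim J}E_{s(\zeta)}g_I^\zeta\;E_{s(\zeta)}g_J^\zeta\;dt\,dx .
$$
Since $g_I^P=g_I$ and $V^P=V$, we have $F(P)=\iint UV$.

All integrals here are over bounded sets. On these sets $\xi$, $|I|$, $w_I$ and the nonzero values of $A$ and $B$ lie in a compact subset of $(0,\infty)$. Each $h_I$ is bounded, and its exponent has real part in $[\frac12,1]$ when $\operatorname{Re}\zeta\in\Delta$. Hence $F$ is holomorphic near the tube $\Delta+i\mathbb R^3$ and bounded on it.

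Suppose that $\operatorname{Re}\zeta$ is a vertex $(a_*,b_*,m_*)$, with exponents $s_*,r_*,\delta_*$. Directly from the definitions,
$$
|I|^{-m_*}\|g_I^\zeta\|_{r_*}=w_I^{1/\delta_*},\qquad \|V^\zeta\|_{X(1-2a_*,1-2b_*)}\le1 .
$$
Also $E_{s(\zeta)}g_I^\zeta=E_{s_*}\big(\xi^{\,i\operatorname{Im}s(\zeta)}g_I^\zeta\big)$, and the extra factor has modulus one. Hölder's inequality and (4) at that vertex therefore give $|F(\zeta)|\le C_0$.

So the set
$$
\big\{Q\in\Delta:\ |F(Q+iY)|\le C_0\ \text{ for all }Y\in\mathbb R^3\big\}
$$
contains the four vertices. It is convex: if it contains $Q_0$ and $Q_1$, apply the three lines theorem to $\theta\mapsto F(Q_0+\theta(Q_1-Q_0)+iY)$ on the strip $0\le\operatorname{Re}\theta\le1$. Hence it contains $P$. ∎

## 4. Proof of Theorem 1

Take $a=\frac1p$, $b=\frac1q$ and $m=\min(a,b)$. Then
$$
(a,b,m)=(1-4a-2b+2m)P_1+2(b-m)P_2+4(a-m)P_3+4mP_4 .
$$
The coefficients sum to $1$. The first equals $1-2a-2b$ or $1-4a$, so all are nonnegative. Thus $(a,b,m)\in\Delta$.

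We have $r=\gamma_0'$ and $\frac1{\gamma_0}-\frac1\alpha=-m$. So the positive-frequency part of the norm $\|f\|_{\hat M^\alpha_{\gamma_0,\delta}}$ is $N(\hat f)$, where
$$
N(g)=\Big(\sum_{I\in\mathcal D}\big(|I|^{-m}\|g\|_{L^r(I)}\big)^\delta\Big)^{1/\delta}.
$$

Let $g$ be nice. Apply (4) with $g_I=g\mathbf 1_I$ if $2^{-n}\le|I|\le2^n$, and $g_I=0$ otherwise. The Whitney squares partition the quadrant up to a null set. By dominated convergence, the sum on the left of (4) tends pointwise to $(E_sg)^2$ as $n\to\infty$. Fatou's lemma gives
$$
\|E_sg\|_{X(a,b)}^2=\|(E_sg)^2\|_{X(2a,2b)}\le C_0\,N(g)^2 . \tag{5}
$$

Now let $g$ be any function on $(0,\infty)$ with $N(g)<\infty$. By Hölder's inequality,
$$
\int_{2^j}^{2^{j+1}}\xi^s|g|\,d\xi\le C\,2^{j(s+1/\alpha)}N(g),
$$
and $s+\frac1\alpha$, which equals $a+3b$ or $3a+b$, is positive. So $E_sg$ is a tempered distribution. It is the distributional limit of $E_sg_n$ for the nice truncations
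$$
g_n=g\,\mathbf 1_{\{1/n\le\xi\le n,\ |g|\le n\}} .
$$
By dominated convergence $N(g-g_n)\to0$. By (5), $E_sg_n$ is then Cauchy in $X(a,b)$, and (5) holds for $g$.

Finally, up to the normalizing constant of the Fourier transform,
$$
|\partial_x|^se^{-t\partial_x^3}f(x)=E_s[\hat f\,](t,x)+E_s[\hat f(-\,\cdot)](-t,-x).
$$
Reflection preserves dyadic intervals up to endpoints. Applying (5) to both terms, in each of the cases (S) and (T), proves Theorem 1. ∎

## 5. Theorem 1 implies Theorem A

Suppose first that $p=\infty$ or $q=\infty$. Then $\delta=2$, and in both parts of Theorem A the power of $|I|$ in the norm on the right is nonnegative. If $f\neq0$, the sum over the dyadic ancestors of a suitable interval diverges. So there is nothing to prove.

Now let $p,q<\infty$, so that $m>0$ and Theorem 1 applies. In both parts of Theorem A we have $\frac1{\gamma_0}\le\frac1\gamma\le\frac12$. Hölder's inequality gives
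$$
c_I:=|I|^{-m}\|\hat f\|_{L^{\gamma_0'}(I)}\le|I|^{\frac1\gamma-\frac1\alpha}\|\hat f\|_{L^{\gamma'}(I)} .
$$
Since $\|f\|_{\hat M^\alpha_{\gamma_0,\delta}}=\|(c_I)\|_{\ell^\delta}$, part (ii) follows.

For part (i), suppose first that $0$ is not an endpoint of $I$. Then $|\xi|\ge|I|$ on $I$, so
$$
c_I\le|I|^{\frac1\gamma-\frac1\beta}\big\||\xi|^\sigma\hat f\big\|_{L^{\gamma'}(I)} .
$$
The remaining intervals are controlled by these. Indeed,
$$
c_{[0,2^j)}\le\sum_{n\ge1}2^{-nm}\,c_{[2^{j-n},\,2^{j-n+1})},
$$
and likewise for $[-2^j,0)$. Taking $\ell^\delta$ norms in $j$ and using $\sum_n2^{-nm}<\infty$, we obtain
$$
\|f\|_{\hat M^\alpha_{\gamma_0,\delta}}\le C_m\big\||\partial_x|^\sigma f\big\|_{\hat M^\beta_{\gamma,\delta}} .
$$
This proves (i). ∎

The gain over (i) is strict. For $\hat f=\mathbf 1_{[n,n+1)}$ with $n\in\mathbb N$, the left side of the last display is finite and independent of $n$, while the norm on the right is at least $n^\sigma$.

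## Appendix: the classical estimate (1)

We recall the standard $TT^*$ argument. By reflection and density it suffices to take $\hat f$ nice. For $\kappa\in\{3,\frac13\}$ and nice $h$, we show
$$
\|Th\|_{L^4_yL^\infty_z}\le C\|h\|_2,\qquad Th(y,z)=\int e^{i(y\lambda+z\lambda^\kappa)}\lambda^{-1/4}h(\lambda)\,d\lambda .
$$
The case $\kappa=3$ is the first half of (1). The case $\kappa=\frac13$ gives the second half on substituting $\lambda=\xi^3$ and $h(\lambda)=\frac13\lambda^{-1/3}\hat f(\lambda^{1/3})$, for which $\|h\|_2^2=\frac13\|\hat f\|_2^2$.

Let $[c,d]\subset(0,\infty)$ contain the support of $h$. We claim that, uniformly in $c,d,z$,
$$
\Big|\int_c^de^{i(y\lambda+z\lambda^\kappa)}\lambda^{-1/2}\,d\lambda\Big|\le C|y|^{-1/2}. \tag{6}
$$
We use van der Corput's lemma [St, Chapter VIII, §1.2]. Suppose that on an interval $\phi'$ is monotone, $|\phi^{(k)}|\ge\mu$ for $k=1$ or $k=2$, and $\chi\ge0$ is smooth and monotone. Then $|\int e^{i\phi}\chi|\le C\mu^{-1/k}\sup\chi$.

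By scaling and conjugation assume $y=1$. The range $\lambda\le1$ contributes at most $2$. For $\lambda\ge1$ put $\phi=\lambda+z\lambda^\kappa$. Then $\phi'=1+\psi$, where $\psi=\kappa z\lambda^{\kappa-1}$ is monotone.

- The set where $|\phi'|\ge\frac12$ consists of at most two intervals. They contribute $O(1)$.
- On the remaining interval, $\frac12<|\psi|<\frac32$. There $\lambda$ is comparable to a fixed number $\lambda_0$, and $|\phi''|=|\kappa-1||\psi|/\lambda$ is comparable to $1/\lambda_0$. This interval contributes $O(\lambda_0^{1/2}\lambda_0^{-1/2})=O(1)$.

This proves (6). For $W\in C_c(\mathbb R^2)$ put $w(y)=\int|W(y,z)|\,dz$. By (6) and the Hardy–Littlewood–Sobolev inequality,
$$
\|T^*W\|_{L^2(c,d)}^2\le C\iint\frac{w(y)w(y')}{|y-y'|^{1/2}}\,dy\,dy'\le C\|W\|_{L^{4/3}_yL^1_z}^2 .
$$
Duality gives the bound for $T$. ∎
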